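# From the rotating Euler equations to the Ostrovsky and KP equations: long times, arbitrary mass, sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ostrovsky and rotation-modified Kadomtsev–Petviashvili (KP) equations describe solutions of the free-surface Euler–Coriolis equations on the time scale on which these models evolve. The approximation holds for times $T/\varepsilon$ with $T$ arbitrary, for waves travelling in both directions, and with no zero-mass constraint. For integrable data the error is $O(\varepsilon^{1/2})$ in $L^\infty$ and $O(\varepsilon^{1/6})$ in $L^2$, and both rates are sharp. The main tool is a modified enstrophy that removes the Coriolis force from the leading energy estimates.

## 1. Introduction

### 1.1 The problem

Let $\varepsilon,\mu,\gamma\in(0,1]$ be the nonlinearity, shallowness and transversality parameters. Let $\kappa=\varepsilon/\mathrm{Ro}\in[0,1]$ be the Coriolis parameter. Set $\nabla=(\partial_x,\gamma\partial_y)$, $(a,b)^\perp=(-b,a)$ and $D_t=\partial_t+\varepsilon V\cdot\nabla+\varepsilon w\partial_z$. In the domain $-1<z<\varepsilon\zeta$, the Euler–Coriolis equations are

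$$
\begin{gathered}
D_tV+\kappa V^\perp+\nabla p=0,\qquad \mu D_tw+\partial_zp=0,\qquad \nabla\cdot V+\partial_zw=0,\\
p=\zeta,\quad D_t\zeta=w\quad(z=\varepsilon\zeta),\qquad\qquad w=0\quad(z=-1).
\end{gathered}\tag{1.1}
$$

The horizontal dimension is $d\in\{1,2\}$. If $d=1$, nothing depends on $y$, but $V$ still has two components. In that case the frequency $\eta$ dual to $y$ is set to $0$, and integrals in $y$ or $\eta$ are omitted.

In the regime

$$
\mu=\varepsilon,\qquad\gamma=\sqrt\varepsilon,\qquad\kappa=\rho\sqrt\varepsilon\qquad(\rho\ge0\text{ fixed}),\tag{1.2}
$$

right- and left-going waves are expected to evolve in the slow time $\tau=\varepsilon t$ by

$$
\pm\partial_\tau k_\pm+\tfrac32k_\pm\partial_xk_\pm+\tfrac16\partial_x^3k_\pm+\tfrac12\partial_x^{-1}(\partial_y^2-\rho^2)k_\pm=0.\tag{1.3}
$$

For $\rho>0$ this is the Ostrovsky equation [19] if $d=1$, and the rotation-modified KP equation [12] if $d=2$. For $\rho=0$ it is KdV or KP-II.

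### 1.2 Previous results

**With rotation.** Extending work of Castro and Lannes [6], Melinand [16] solved (1.1) for times of order $1/\max(\varepsilon,\kappa)$. In [17, 18] he derived (1.3) from a Boussinesq–Coriolis model for times of order $1/\varepsilon$. The result of [18] concerns one-directional data in $\partial_x^2H^{12}$ and gives an $L^\infty$ error $O(\sqrt\varepsilon)$.

When $\rho>0$, however, the Euler solution is controlled only for $t\lesssim\varepsilon^{-1/2}$, that is, for $\tau\lesssim\sqrt\varepsilon$. So these results do not show that any nontrivial evolution under (1.3) takes place in the fluid. The recent existence theorems [9, 10] do not include rotation.

**Without rotation.** The KdV limit of irrotational flows is classical [4, 8, 20]. Alvarez-Samaniego and Lannes [2] justified KP-II for irrotational flows on $[0,T/\varepsilon]$, for some $T>0$, with error $o(1)$; see also [14, §7.2]. They assume zero-mass conditions such as $\partial_y^2\zeta^0\in\partial_x^2H^s$, which exclude a localized hump of water. For KP limits of model equations, see [3, 11].

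### 1.3 New results

We flatten the domain by $z=s+\varphi$, where $\varphi=\varepsilon(1+s)\zeta$, and regard all functions as defined on $\mathcal S=\mathbb R^d\times(-1,0)$. We write
$$h=1+\varepsilon\zeta,\qquad \underline f=f|_{s=0},\qquad \bar f=\int_{-1}^0f\,ds.$$
The usual, unweighted norms of $H^k(\mathbb R^d)$ and $H^k(\mathcal S)$ are $|\cdot|_k$ and $\|\cdot\|_k$. Put

$$
\delta=\sqrt\mu,\qquad \mathbf u=(V,\delta w),\qquad\widetilde\nabla=(\nabla,\delta^{-1}\partial_s),
$$
$$
M_n=|\zeta|_n+|\nabla\zeta|_n+\|\mathbf u\|_n+\|\widetilde\nabla\mathbf u\|_n .
$$

A bound on $M_n$ allows vertical vorticity of order one and shear $\partial_zV=O(\sqrt\mu)$. This is the weakly sheared setting of [6, 16, 18]. Initial data are always assumed divergence free, with $w=0$ at the bottom.

**Theorem 1 (lifespan).** *Let $n\ge5$. There are $c,C>0$, depending only on $n$, with the following property. If $M_n(0)<\infty$ and $\varepsilon M_4(0)\le c$, then (1.1) has a unique solution for*
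$$
0\le t\le\frac{c}{\varepsilon M_4(0)+\kappa\mu},
$$
*and $M_n(t)\le CM_n(0)$ on this interval.*

Thus $\kappa$ in the previous lifespan is replaced by $\kappa\mu$. Long waves, for which $\mu\lesssim\varepsilon$, exist for times of order $1/\varepsilon$ for every $\kappa\le1$.

Let $U=(\zeta,\bar V)$. Given a profile $U^0=(\zeta^0,u^0,v^0)$, let $k_\pm$ solve (1.3) with data $(\zeta^0\pm u^0)/2$. Define
$$
K_\pm(t,x,y)=k_\pm(\varepsilon t,x\mp t,y),\qquad U_{\rm KP}=(K_++K_-,\;K_+-K_-,\;v^0).
$$

**Theorem 2 (the KP limit).** *Fix $n\ge12$, $\rho\ge0$ and arbitrary $A,T>0$. There are $\varepsilon_0,C>0$, depending only on $n,\rho,A,T$, such that the following holds in the regime (1.2) for $\varepsilon\le\varepsilon_0$. Suppose that the data and the profile, which may both depend on $\varepsilon$, satisfy*
$$
M_n(0)\le A,\qquad|U^0|_n\le A,\qquad|U(0)-U^0|_2\le A\varepsilon .
$$

**(a)** *The solution of (1.1) exists on $[0,T/\varepsilon]$, and on this interval*
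$$
M_n\le C,\qquad\|V-\bar V\|_n\le C\varepsilon^{1/2},\qquad|U-U_{\rm KP}|_{L^\infty}\le C\varepsilon^{1/6}.
$$
*If $U^0$ converges in $L^2$ as $\varepsilon\to0$, then $\sup_{t\le T/\varepsilon}|U-U_{\rm KP}|_{n-1}\to0$.*

**(b)** *If also $|U^0|_{W^{6,1}}\le A$, then on $[0,T/\varepsilon]$*
$$
|U-U_{\rm KP}|_{L^\infty}\le C\varepsilon^{1/2},\qquad|U-U_{\rm KP}|_{L^2}\le C\varepsilon^{1/6}.
$$
*With the explicit linear corrector $r$ defined in (4.1), $|U-U_{\rm KP}-r|_{H^2}\le C\varepsilon\sqrt{1+t}$.*

**(c)** *In the setting of (b), suppose that $U^0\to U^*=(\zeta^*,u^*,v^*)$ in $L^1$ as $\varepsilon\to0$. Put*
$$
\mathcal M=\Big|(\rho^2-\partial_y^2)^{1/3}\int_{\mathbb R}(\zeta^*,u^*)\,dx\Big|_{L^2_y}.
$$
*Then for every $\tau\in(0,T]$,*
$$
\lim_{\varepsilon\to0}\varepsilon^{-1/6}\,|(U-U_{\rm KP})(\tau/\varepsilon)|_{L^2}=\frac{\tau^{1/6}\mathcal M}{\sqrt{\Gamma(1/3)}} .
$$
*If $\mathcal M\neq0$, then also*
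$$
\liminf_{\varepsilon\to0}\ \varepsilon^{-1/2}\sup_{t\le T/\varepsilon}|\zeta-K_+-K_-|_{L^\infty}>0 .
$$

Every $U^0\in H^{n+2}$ is allowed: take $\zeta=\zeta^0$, $V=(u^0,v^0)$ and $w=-(1+z)\nabla\cdot V$ at $t=0$. Sufficiently smooth irrotational data are also allowed, by the standard expansion of the potential [14, Ch. 3].

To our knowledge, Theorem 2 is the first derivation of the Ostrovsky and rotation-modified KP equations from the Euler equations on their own time scale. For $d=2$, the absence of mass constraints, the arbitrary $T$ and the sharp rates appear to be new even for irrotational waves without rotation.

Theorem 1 also reaches the quasi-geostrophic time scale under strong rotation.

**Corollary 3.** *Let $d=2$, $\gamma=\kappa=1$, $\mu\le\varepsilon$ and $M_5(0)\le A$. Put $q^\varepsilon(\tau)=(\nabla^\perp\cdot\bar V-\zeta)(\tau/\varepsilon)$, and suppose that $q^\varepsilon(0)\to q^0$ in $L^2$. There is $T_0=T_0(A)>0$ such that $q^\varepsilon$ converges in $C([0,T_0];H^3_{\rm loc})$ to the solution of*
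$$
\partial_\tau q+\nabla^\perp\psi\cdot\nabla q=0,\qquad\Delta\psi-\psi=q,\qquad q(0)=q^0 .
$$

### 1.4 Two quoted results

Let $\mathfrak a=1-\varepsilon\,\underline{\partial_zp}$ be the Taylor coefficient.

**(L) Local existence** ([16]; [6] for $\kappa=0$). *Fix the parameters and $n\ge5$. Data with $M_n<\infty$ and $h,\mathfrak a\ge\frac12$ generate a unique solution with $M_n$ bounded. The existence time is bounded below in terms of $M_n(0)$ and the parameters.*

To read this from [6, 16], rescale $y$ so that $\gamma=1$ and take $N=n+1$. The energy used there controls $|\zeta|_N+\|\mathbf u\|_N$ by the div–curl estimates of those papers. The converse follows from the trace theorem. Indeed, with $\Pi$ the projection onto gradients, the top-order surface unknowns in that energy are
$$
\nabla\psi_{(\alpha)}=\Pi\big(\partial^\alpha\underline V+\varepsilon\mu[\partial^\alpha,\underline w]\nabla\zeta-\varepsilon\mu\,\partial^\alpha\zeta\,\nabla\underline w\big)\in H^{-1/2},\qquad|\alpha|\le N .
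$$

**(K) The limit equation.** *Equation (1.3), in Duhamel form, is globally well posed in $L^2(\mathbb R^d)$. Solutions are obtained by iterating a quadratic contraction whose time step depends only on the conserved $L^2$ norm.*

See [5] for $\rho=0$, [13] for the Ostrovsky equation, and [7, 21] for the rotation-modified KP equation.

It follows that the solution map $L^2\to C([0,T];L^2)$ is smooth, with derivatives bounded on bounded sets. This map commutes with translations, and $f\in H^n$ exactly when $a\mapsto f(\cdot+a)$ is $C^n$ with values in $L^2$. Hence

$$
\|k_\pm\|_{C([0,T];H^n)}\le C(n,\rho,A,T).\tag{1.4}
$$

## 2. The energy estimate

**Proposition 4.** *For $n\ge4$ there are $c_0,C>0$, depending only on $n$, with the following property. If a solution has $\sup M_n<\infty$ and $\varepsilon M_4\le c_0$ on $[0,t]$, then $h,\mathfrak a\in[\frac12,\frac32]$ and*
$$
M_n(t)\le CM_n(0)\exp\Big(C\int_0^t(\varepsilon M_4+\kappa\mu)\,dt'\Big).
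$$

Steps 1 and 2 use Alinhac's good unknown [1], as in [6, 9, 15]. The new cancellations are in Steps 3 and 4.

In this section $M=M_n$, $m=M_4$, and constants depend only on $n$. We write $f\equiv g$ if $f-g$ has $L^2$ norm $O(\varepsilon mM)$, and $f\equiv_ng$ if the same holds in $H^n$.

With $[Z;f,g]=Z(fg)-fZg-gZf$, we use the standard inequalities, valid on $\mathcal S$ and on $\mathbb R^d$:

$$
\begin{aligned}
\|fg\|_k&\lesssim\|f\|_2\|g\|_k+\|f\|_k\|g\|_2,\\
\|[\partial^\alpha,f]g\|_0&\lesssim\|f\|_3\|g\|_{n-1}+\|f\|_n\|g\|_2&&(|\alpha|\le n),\\
\|[\partial^\alpha;f,g]\|_0&\lesssim\|f\|_3\|g\|_n+\|f\|_n\|g\|_3&&(1\le|\alpha|\le n+1).
\end{aligned}\tag{2.1}
$$

For small $c_0$ we have $h\in[\frac12,\frac32]$. Put $f_z=h^{-1}\partial_sf$. The Eulerian derivatives are
$$\partial_j^\varphi f=\partial_jf-(\partial_j\varphi)f_z,\qquad j\in\{t,x,y,s\},$$
so that $\partial_s^\varphi f=f_z$. The equations become

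$$
D_t\mathbf u+\kappa(V^\perp,0)+\widetilde\nabla^\varphi p=0,\qquad\widetilde\nabla^\varphi\cdot\mathbf u=0,\tag{2.2}
$$

where
$$
D_t=\partial_t^\varphi+\varepsilon\mathbf u\cdot\widetilde\nabla^\varphi=\partial_t+\varepsilon V\cdot\nabla+\varepsilon\varpi\partial_s,\qquad h\varpi=w-(1+s)(\partial_t\zeta+\varepsilon V\cdot\nabla\zeta).
$$
The function $\varpi$ vanishes on both boundaries. On the surface, $D_t=\partial_t+\varepsilon\underline V\cdot\nabla$. The identity

$$
h\,\widetilde\nabla^\varphi\cdot(G,\delta g)=\nabla\cdot(hG)+\partial_s(g-\nabla\varphi\cdot G)\tag{2.3}
$$

gives

$$
w=\nabla\varphi\cdot V-\nabla\cdot\Big(h\int_{-1}^sV\Big),\qquad\partial_t\zeta=-\nabla\cdot(h\bar V).\tag{2.4}
$$

Since $\partial_sw$ is an entry of $\widetilde\nabla\mathbf u$, we have for $2\le k\le n$

$$
\|w\|_k+\|\varpi\|_k+|\underline V|_k+|\underline w|_k+|\partial_t\zeta|_k+\|\widetilde\nabla^\varphi\mathbf u\|_k\lesssim M_k,\qquad
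\widetilde\nabla^\varphi\mathbf u\equiv_n\widetilde\nabla\mathbf u.\tag{2.5}
$$

### Step 1. The pressure

We claim that for $2\le k\le n$,

$$
\|p\|_k+\|\widetilde\nabla p\|_k+\|\partial_t\mathbf u\|_k\lesssim M_k,\qquad|\mathfrak a-1|_{k-1}\lesssim\varepsilon M_k,\qquad|\partial_t\mathfrak a|_{L^\infty}\lesssim\varepsilon m.\tag{2.6}
$$

First consider the flat problem $\widetilde\nabla\cdot(\widetilde\nabla q+G)=f$, with $\underline q=0$ and $(\widetilde\nabla q+G)_3=0$ at the bottom. Its solution satisfies

$$
\|\widetilde\nabla q\|_k\lesssim\|G\|_k+\|f\|_k.\tag{2.7}
$$

For $k=0$, test with $q$ and use $\|q\|_0\le\|\partial_sq\|_0$. Horizontal derivatives commute with the problem. Vertical derivatives follow by induction, because $g=\delta^{-1}\partial_sq$ satisfies
$$
\partial_s\nabla q=\delta\nabla g,\qquad\partial_sg=\delta f-\delta\nabla\cdot\big(\nabla q+(G_1,G_2)\big)-\partial_sG_3 .
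$$

Let $\omega=\nabla^{\varphi\perp}\cdot V$. The divergence of (2.2) is

$$
\widetilde\nabla^\varphi\cdot\widetilde\nabla^\varphi p=F:=\kappa\omega-\varepsilon\operatorname{tr}\big[(\widetilde\nabla^\varphi\mathbf u)^2\big],\tag{2.8}
$$

with $\underline p=\zeta$ and $\partial_sp=0$ at the bottom. Equivalently, $\widetilde\nabla\cdot(\mathcal A\widetilde\nabla p)=hF$, where
$$
\mathcal A=\begin{pmatrix}hI&-\delta\nabla\varphi\\-\delta\nabla\varphi^{\mathsf T}&h^{-1}(1+\mu|\nabla\varphi|^2)\end{pmatrix},\qquad\|\mathcal A-I\|_k\lesssim\varepsilon M_k,\qquad\|hF\|_k\lesssim M_k .
$$
Apply (2.7) to $q=p-\zeta$, with $G=\widetilde\nabla\zeta+(\mathcal A-I)\widetilde\nabla p$. This gives
$$
\|\widetilde\nabla p\|_k\lesssim M_k+\varepsilon m\|\widetilde\nabla p\|_k+\varepsilon M_k\|\widetilde\nabla p\|_2 .
$$
For small $c_0$, the corresponding iteration converges to the variational solution. It yields $\|\widetilde\nabla p\|_k\lesssim M_k$, first for $k=2$ and then for all $k\le n$. The bounds on $p$, $\partial_t\mathbf u$ and $\mathfrak a-1$ follow.

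By (2.4), $\|\partial_tw\|_3\lesssim m$. The powers of $\delta$ cancel when $F$ is written in terms of $V$ and $w$, so $\|\partial_t(hF)\|_2\lesssim m$. Differentiating the elliptic problem in time gives $\|\widetilde\nabla\partial_tp\|_2\lesssim m$. This proves (2.6), and $\mathfrak a\in[\frac12,\frac32]$ for small $c_0$.

### Step 2. Horizontal derivatives of the velocity

Throughout, $\partial^\beta$ is an unweighted horizontal derivative with $|\beta|\le n$, and $f_\beta=\partial^\beta f$. Let $Z=\partial^\beta$ with $\beta\ne0$, or $Z=\partial^\beta\nabla_i$ with $i\in\{1,2\}$.

Set $\dot f=Zf-(Z\varphi)f_z$ and $c_j=[Z;\partial_j\varphi,f_z]$. Apply $Z$ to the definition of $\partial_j^\varphi f$, and use the case $j=s$ to eliminate $Zf_z$. This gives
$$
Z\partial_j^\varphi f=\partial_j^\varphi\dot f+(Z\varphi)\,\partial_j^\varphi f_z-c_j+h^{-1}(\partial_j\varphi)\,c_s .
$$
The last three terms are linear in $f_z$. For $f=\mathbf u$ or $f=p$ we have $\|\delta^{-1}f_z\|_k\lesssim M_k$. Hence (2.1), (2.5) and (2.6) give $Z\widetilde\nabla^\varphi f\equiv\widetilde\nabla^\varphi\dot f$ and $Z\partial_t^\varphi\mathbf u\equiv\partial_t^\varphi\dot{\mathbf u}$. Therefore
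$$
D_t\dot{\mathbf u}+\kappa(\dot V^\perp,0)+\widetilde\nabla^\varphi\dot p\equiv0,\qquad\widetilde\nabla^\varphi\cdot\dot{\mathbf u}\equiv0,\qquad\|\dot{\mathbf u}\|_0+\|\dot p\|_0\lesssim M .
$$
At the bottom, $\dot w=0$. At the surface, $\dot p=\mathfrak aZ\zeta$ and

$$
D_tZ\zeta\equiv Z\underline w-\varepsilon\nabla\zeta\cdot Z\underline V\equiv\underline{\dot w}-\varepsilon\nabla\zeta\cdot\underline{\dot V}.\tag{2.9}
$$

Multiply the equation for $\dot{\mathbf u}$ by $h\dot{\mathbf u}$ and integrate. Use (2.3) and $\frac d{dt}\int hf=\int hD_tf$. The Coriolis term drops out, and the pressure contributes $\int\mathfrak aZ\zeta\,D_tZ\zeta+O(\varepsilon mM^2)$. Thus
$$
\frac d{dt}\Big(\int_{\mathcal S}h|\dot{\mathbf u}|^2+\int_{\mathbb R^d}\mathfrak a|Z\zeta|^2\Big)=O(\varepsilon mM^2).
$$
Let $E$ be the sum of these energies over all $Z$, plus the conserved energy $\int h|\mathbf u|^2+\int\zeta^2$. Put
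$$
Y=|\zeta|_n+|\nabla\zeta|_n+\sum_{|\beta|\le n}\big(\|\mathbf u_\beta\|_0+\|\nabla\mathbf u_\beta\|_0\big).
$$
Then

$$
|E'|\lesssim\varepsilon mM^2,\qquad E\lesssim M^2,\qquad Y^2\lesssim E+c_0^2M^2.\tag{2.10}
$$

### Step 3. The modified enstrophy

Let $\theta=\delta^{-1}V_z-\delta\nabla^\varphi w$. Up to a quarter turn, this is the horizontal vorticity. The curl of (2.2) is

$$
\begin{aligned}
D_t\theta+\kappa\theta^\perp+\varepsilon(\theta\cdot\nabla^\varphi V+w_z\theta)&=-\delta(\kappa+\varepsilon\omega)\nabla^{\varphi\perp}w,\\
D_t\omega+\varepsilon(\omega\,\nabla^\varphi\cdot V+V_z\cdot\nabla^{\varphi\perp}w)&=\kappa w_z .
\end{aligned}\tag{2.11}
$$

Every quadratic term is a product of entries of $\widetilde\nabla^\varphi\mathbf u$. By (2.5),

$$
D_t\theta+\kappa\theta^\perp\equiv_n-\kappa\delta\nabla^\perp w,\qquad D_t\omega\equiv_n\kappa\partial_sw.\tag{2.12}
$$

Estimating these right-hand sides directly would give the growth rate $\kappa$. We show instead that their joint contribution is, up to $O(\varepsilon mM^2)$, the time derivative of a surface integral.

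For a vector $G$ and a scalar $g$ in $H^1(\mathcal S)$, with $g=0$ at the bottom, set
$$
\mathcal B(G,g)=\int_{\mathcal S}\big((\nabla^\perp\cdot G)\,\partial_sg-\partial_sG\cdot\nabla^\perp g\big).
$$
After a horizontal integration by parts, the integrand is $\partial_s(g\nabla^\perp\cdot G)$. Hence

$$
\mathcal B(G,g)=-\langle\underline G,\nabla^\perp\underline g\rangle_{H^{1/2},H^{-1/2}},\qquad|\mathcal B(G,g)|\lesssim\|\widetilde\nabla G\|_0\,\|\widetilde\nabla(\delta g)\|_0.\tag{2.13}
$$

We have $\theta\equiv_n\delta^{-1}\partial_sV-\delta\nabla w$ and $\omega\equiv_n\nabla^\perp\cdot V$. Also $\nabla w_\beta\cdot\nabla^\perp w_\beta=0$. So (2.12) gives

$$
\frac12\frac d{dt}\big(\|\theta_\beta\|_0^2+\|\omega_\beta\|_0^2\big)=\kappa\,\mathcal B(V_\beta,w_\beta)+O(\varepsilon mM^2).\tag{2.14}
$$

Introduce the tangential and normal components
$$
\mathcal V=V_\beta+\mu w_\beta\nabla\varphi,\qquad\mathcal W=w_\beta-\nabla\varphi\cdot V_\beta .
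$$
Both $\delta\nabla\varphi$ and $\widetilde\nabla(\delta\nabla\varphi)$ are $O(\varepsilon m)$ in $L^\infty$. By (2.13),
$$\mathcal B(\mathcal V,\mathcal W)=\mathcal B(V_\beta,w_\beta)+O(\varepsilon mM^2).$$

The trace of the momentum equation is
$$
D_t\underline V+\kappa\underline V^\perp+\mathfrak a\nabla\zeta=0,\qquad\varepsilon\mu D_t\underline w=\mathfrak a-1 .
$$
In the resulting equation for $\underline{\mathcal V}$, the two terms containing $\partial^\beta\mathfrak a$ cancel:
$$
\begin{aligned}
D_t\underline{\mathcal V}+\kappa\underline V_\beta^\perp+\nabla\zeta_\beta={}&-[\partial^\beta,\nabla\zeta](\mathfrak a-1)-\varepsilon[\partial^\beta,\underline V]\cdot\nabla\underline V\\
&-\varepsilon^2\mu\big([\partial^\beta,\underline V]\cdot\nabla\underline w\big)\nabla\zeta+\varepsilon\mu\,\underline w_\beta D_t\nabla\zeta .
\end{aligned}
$$
The right-hand side is $\equiv0$ by (2.1), (2.5) and (2.6). Together with (2.9), this gives

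$$
D_t\underline{\mathcal V}+\kappa\underline{\mathcal V}^\perp+\nabla\zeta_\beta\equiv0,\qquad D_t\nabla\zeta_\beta\equiv\nabla\underline{\mathcal W}.\tag{2.15}
$$

Put $I_\beta=\int\underline{\mathcal V}\cdot\nabla\zeta_\beta$. Up to errors $O(\varepsilon mM^2)$, equations (2.15) and (2.13) give
$$
\frac d{dt}\int\underline{\mathcal V}\cdot\nabla^\perp\zeta_\beta=-\mathcal B(V_\beta,w_\beta)-\kappa I_\beta,\qquad\frac12\frac d{dt}|\underline{\mathcal V}|_0^2=-I_\beta .
$$
Define the modified enstrophy
$$
\mathcal F_\beta=\|\theta_\beta\|_0^2+\|\omega_\beta\|_0^2+2\kappa\int\underline{\mathcal V}\cdot\nabla^\perp\zeta_\beta-\kappa^2|\underline{\mathcal V}|_0^2 .
$$
In its derivative, the terms $\kappa\mathcal B$ and $\kappa^2I_\beta$ cancel. We obtain

$$
|\mathcal F_\beta'|\lesssim\varepsilon mM^2.\tag{2.16}
$$

### Step 4. Vertical derivatives

We estimate only $\partial_s^n\theta$, and recover mixed derivatives by interpolation. Incompressibility gives $\partial_sw\equiv_n-\nabla\cdot V$, so
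$$
\partial_s^n\nabla^\perp w\equiv-\partial_s^{n-2}\nabla^\perp(\nabla\cdot\partial_sV).
$$
Since $\|\partial_sV\|_n\le\delta M$, this gains a second factor $\delta$ in (2.12). Hence

$$
\Big|\frac d{dt}\|\partial_s^n\theta\|_0^2\Big|\lesssim(\varepsilon m+\kappa\mu)M^2.\tag{2.17}
$$

For $\lambda\ge1$ and $0\le j\le n$, functions on $(-1,0)$ satisfy
$$\lambda^{n-j}\|\partial_s^jf\|_{L^2}\lesssim\lambda^n\|f\|_{L^2}+\|\partial_s^nf\|_{L^2}.$$
Applying this at each horizontal frequency gives

$$
\|\theta\|_n^2\lesssim\sum_{|\beta|\le n}\|\theta_\beta\|_0^2+\|\partial_s^n\theta\|_0^2.\tag{2.18}
$$

### Step 5. Coercivity

The relation
$$\delta^{-1}\partial_s\mathbf u\equiv_n\big(\theta+\nabla(\delta w),\,-\nabla\cdot V\big)$$
trades one vertical derivative for one horizontal derivative. Induction on the number of vertical derivatives gives $M\lesssim Y+\|\theta\|_n+c_0M$. Thus $M\lesssim Y+\|\theta\|_n$ for small $c_0$.

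The trace inequality gives
$$|\underline V_\beta|_0^2\lesssim\|V_\beta\|_0\big(\|V_\beta\|_0+\|\partial_sV_\beta\|_0\big)\lesssim YM.$$
So the surface terms in $\mathcal F_\beta$ are $O(YM+c_0^2M^2)$. For $\Lambda\ge1$, set
$$
\mathcal E=\Lambda E+\sum_{|\beta|\le n}\mathcal F_\beta+\|\partial_s^n\theta\|_0^2 .
$$
By (2.10) and (2.18),
$$\mathcal E\ge c\Lambda Y^2+c\|\theta\|_n^2-CYM-C\Lambda c_0^2M^2.$$
Choose $\Lambda$ large and then $c_0$ small. Then $\mathcal E$ is comparable to $M^2$. By (2.10), (2.16) and (2.17), $\mathcal E'\lesssim(\varepsilon m+\kappa\mu)\mathcal E$. Gronwall's lemma gives the estimate of Proposition 4.

It remains to justify the identities at the stated regularity. For fixed parameters, $\zeta,\mathbf u,p\in L^\infty_tH^{n+1}$ and $\partial_t(\zeta,\mathbf u)\in L^\infty_tH^n$.

- In Step 2, replace the factor $\nabla_i$ of $Z$ by a difference quotient. The last inequality in (2.1) holds uniformly, and the dotted quantities lie in $H^1$. One then passes to the limit in the time-integrated identity.
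- Identities (2.14) and (2.17) are $L^2$ identities for transport by a Lipschitz field tangent to the boundary.
- The surface identities follow from (2.15) by mollification and Friedrichs' lemma, since $\underline{\mathcal V},\underline{\mathcal W}\in L^\infty_tH^{1/2}$. ∎

**Proof of Theorem 1.** Since $n\ge5$, $M_4$ is continuous in time. Let $C_*\ge1$ be the constant of Proposition 4 for the index $4$. Suppose that $M_4\le3C_*M_4(0)$ on an initial part of the stated interval. For small $c$, Proposition 4 applies there and improves this bound to $2C_*M_4(0)$. The bound therefore persists. Proposition 4 with index $n$ then gives $M_n\le CM_n(0)$ and $h,\mathfrak a\ge\frac12$. By (L), the solution continues through the whole interval. ∎

## 3. Reduction to a diagonal system

In Sections 3–5 we consider a solution with $M_n\le K$ and $\varepsilon M_4\le c_0$ on an interval $[0,t_*]\subset[0,T/\varepsilon]$. Constants may depend on $K,A,T,n,\rho$. The symbol $O_k(a)$ denotes a term with $H^k$ norm $O(a)$.

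By the definition of $M_n$ and (2.6), the quantities $\partial_sV$, $V-\bar V$, $\partial_sp$ and $p-\zeta$ are $O_n(\delta)$. Averaging (2.2) in $s$ gives, for any parameters,

$$
\partial_t\zeta+\nabla\cdot(h\bar V)=0,\qquad\partial_t\bar V+\varepsilon\bar V\cdot\nabla\bar V+\kappa\bar V^\perp+\nabla\bar p=O_{n-1}(\varepsilon\delta).\tag{3.1}
$$

Now assume the hypotheses of Theorem 2. In (2.8) we have $F=O_n(\sqrt\varepsilon)$, so
$$\partial_s^2p=-\varepsilon\partial_x^2\zeta+O_{n-2}(\varepsilon^{3/2}).$$
Integrating twice and using the boundary conditions gives
$$
p=\zeta+\tfrac\varepsilon2\big(1-(1+s)^2\big)\partial_x^2\zeta+O_{n-2}(\varepsilon^{3/2}).
$$
With $U=(\zeta,u,v)$, system (3.1) becomes

$$
\partial_tU+LU+\varepsilon\big(\partial_x(\zeta u),\ u\partial_xu+\tfrac13\partial_x^3\zeta,\ u\partial_xv\big)=O_{n-3}(\varepsilon^{3/2}).\tag{3.2}
$$

Here $L=\mathsf A\partial_x+\mathsf B$ is skew-adjoint, with
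$$
\mathsf A=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad\mathsf B=\sqrt\varepsilon\begin{pmatrix}0&0&\partial_y\\0&0&-\rho\\\partial_y&\rho&0\end{pmatrix}.
$$

We use the orthogonal basis $e_\pm=(1,\pm1,0)$, $e_3=(0,0,1)$, with orthogonal projections $\Pi_\pm,\Pi_3$. The coordinates of $U$ are $U_\pm=(\zeta\pm u)/2$ and $U_3=v$. The $\pm$ components of (3.2) are
$$
(\partial_t\pm\partial_x)U_\pm+(\mathsf BU)_\pm\pm\varepsilon\partial_x\Big[\tfrac16\partial_x^2(U_++U_-)+\tfrac34U_\pm^2-\tfrac12U_+U_--\tfrac14U_\mp^2\Big]=O_{n-3}(\varepsilon^{3/2}).
$$
In particular, up to errors $O_{n-3}(\sqrt\varepsilon)$,
$$(\partial_t\pm\partial_x)U_\pm=0,\qquad(\partial_t\pm\partial_x)U_\mp=\pm2\partial_xU_\mp.$$
Define $W=U+O_{n-2}(\varepsilon)$ by the normal form transformation
$$
W_\pm=U_\pm+\tfrac\varepsilon2\Big(\tfrac16\partial_x^2U_\mp-\tfrac14U_\mp^2-\tfrac12U_+U_-\Big),\qquad W_3=U_3 .
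$$
Substitution gives

$$
\partial_tW+LW+\varepsilon\mathcal N(W)=O_{n-5}(\varepsilon^{3/2}),\qquad\mathcal N=\mathcal N_0+\mathcal N_1,\tag{3.3}
$$

where
$$
\begin{aligned}
\mathcal N_0(W)&=\sum_\pm\pm\Big(\tfrac16\partial_x^3W_\pm+\tfrac34\partial_x(W_\pm^2)\Big)e_\pm,\\
\mathcal N_1(W)&=\sum_\pm\mp\tfrac12W_\mp(\partial_xW_\pm)\,e_\pm+(W_+-W_-)(\partial_xW_3)\,e_3 .
\end{aligned}
$$

## 4. The linear error

Let $(\xi,\eta)$ be the Fourier variables, and put
$$
\lambda=\sqrt{\eta^2+\rho^2},\qquad\nu=\sqrt\varepsilon\,\lambda,\qquad\Omega=\sqrt{\xi^2+\nu^2},\qquad\Omega_0=\xi+\frac{\nu^2}{2\xi}.
$$
We identify Fourier multipliers with their symbols. Define

$$
P(t)=e^{-it\Omega_0}\Pi_++e^{it\Omega_0}\Pi_-+\Pi_3,\qquad R(t)=e^{-tL}-P(t),\qquad r(t)=R(t)U^0.\tag{4.1}
$$

Both groups are unitary, so $|R|\le2$. Equation (1.3) says that

$$
U_{\rm KP}(t)=P(t)U^0-\varepsilon\int_0^tP(t-t')\,\mathcal N_0(U_{\rm KP}(t'))\,dt'.\tag{4.2}
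$$

We use (1.3) only in integral form. We never need $\partial_\tau k_\pm\in L^2$, which is why no mass constraint appears.

The symbol of $L$ has eigenvalues $0,\pm i\Omega$, and $|\mathsf B|=\nu$. Put
$$S=\frac{\sin t\Omega}{\Omega},\qquad Q=\frac{1-\cos t\Omega}{\Omega^2}.$$
Then $e^{-tL}=I-SL+QL^2$. Expanding $L^2$ gives

$$
\begin{aligned}
R={}&\sum_\pm\big(\cos t\Omega\mp i\xi S-e^{\mp it\Omega_0}\big)\Pi_\pm\\
&-S\mathsf B+i\xi Q(\mathsf{AB}+\mathsf{BA})+Q(\nu^2\mathsf A^2+\mathsf B^2).
\end{aligned}\tag{4.3}
$$

Consequently

$$
R=\sum_\pm e^{\mp it\Omega_0}(e^{\pm it\Xi}-1)\Pi_\pm+O(\nu/\Omega),\tag{4.4}
$$

where
$$
\Xi=\Omega_0-\Omega\operatorname{sgn}\xi=\frac{\nu^4}{4\xi^2(\Omega_0+\Omega\operatorname{sgn}\xi)},\qquad |\Xi|\le\frac{\nu^4}{8|\xi|^3}.
$$
For $0\le t\le T/\varepsilon$, it follows that

$$
|R|\lesssim\langle\eta\rangle^4\chi(\xi),\qquad\chi(\xi)=\min\Big(1,\frac{\sqrt\varepsilon}{|\xi|}\Big)+\min\Big(1,\frac\varepsilon{|\xi|^3}\Big).\tag{4.5}
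$$

**Lemma 5.** *For $0\le t\le T/\varepsilon$,*
$$
|Rf|_{W^{3,\infty}}\lesssim\varepsilon^{1/6}|f|_8,\qquad|Rf|_0\lesssim\varepsilon^{1/6}|f|_{W^{6,1}},\tag{4.6}
$$
$$
|R\partial_x^3f|_5\lesssim\varepsilon^{1/2}|f|_{11},\qquad|R\partial_xf|_5\lesssim\varepsilon^{1/2}\big(|f|_9+|f|_{W^{10,1}}\big),\tag{4.7}
$$
$$
|Rf|_{W^{3,\infty}}\lesssim\varepsilon^{1/2}|f|_{W^{6,1}}.\tag{4.8}
$$

*Proof.* We have
$$
\|\chi\|_{L^2_\xi}\lesssim\varepsilon^{1/6},\qquad|\xi|^3\chi\lesssim\sqrt\varepsilon\langle\xi\rangle^2,\qquad|\xi|\chi\le\sqrt\varepsilon+\min(|\xi|,\varepsilon\xi^{-2}).
$$
The last minimum has $L^2_\xi$ norm $O(\sqrt\varepsilon)$. Estimates (4.6) and (4.7) now follow from (4.5), Cauchy–Schwarz and the bound $|\hat f|\lesssim\langle\xi,\eta\rangle^{-j}|f|_{W^{j,1}}$.

For (4.8), fix $\eta$. We claim that the convolution kernel of $R(t)$ in $x$ is bounded by $C\nu$, uniformly in $t>0$. If $\nu=0$ then $R=0$, so assume $\nu>0$. We treat the terms of (4.3) in turn, using the Bessel bounds $|J_0(z)|,|J_1(z)|\lesssim\min(1,z^{-1/2})$.

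The kernel of $S$ is the Klein–Gordon kernel
$$G=\tfrac12J_0\big(\nu\sqrt{t^2-x^2}\big)\mathbf 1_{|x|<t},$$
which is bounded. The kernel of $Q$ is $O(1/\nu)$, because $\|Q\|_{L^1_\xi}\le2\pi/\nu$.

The kernel of $i\xi Q$ is $\partial_x\int_0^tG\,dt'$. It is odd and vanishes for $|x|>t$. For $0<x<t$ it equals
$$
-\frac12-\frac12\int_x^t\frac x{t'}\,\partial_{t'}\Big[J_0\big(\nu\sqrt{t'^2-x^2}\big)\Big]\,dt' .
$$
This is bounded after an integration by parts, since $x/t'$ is monotone with values in $[0,1]$. So the last three terms of (4.3) have kernels $O(\nu)$.

For the first sum it suffices, by reflection, to take the sign $+$. Put $a=t-x$ and, for $a>0$, $b\ge0$,
$$
\Phi(b)=\sqrt{b/a}\;J_1(\nu\sqrt{ab}),\qquad\text{so that}\qquad\Phi'(b)=\tfrac\nu2J_0(\nu\sqrt{ab}).
$$
With $\delta_0$ the Dirac mass, the kernel of $\cos t\Omega-i\xi S$ is
$$(\partial_t-\partial_x)G=\delta_0(a)-\tfrac\nu2\Phi\big((2t-a)_+\big)\mathbf 1_{a>0}.$$
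The kernel of $e^{-it\Omega_0}$ is $\delta_0(a)-\frac\nu2\Phi(2t)\mathbf 1_{a>0}$. This follows from the Laplace transform
$$
\int_0^\infty e^{-za}\sqrt{c/a}\,J_1(2\sqrt{ca})\,da=1-e^{-c/z}\qquad(\operatorname{Re}z>0),
$$
by taking $c=t\nu^2/2$ and $z\to-i\xi$.

The Dirac masses cancel, so it remains to bound $\Phi(2t)-\Phi((2t-a)_+)$. If $a\ge t$, both terms are $O(1)$. If $0<a<t$, put $\sigma=(\nu^2a^3/t)^{1/4}$. For $b\in[t,2t]$ we have $|\Phi(b)|\lesssim\sigma^{-1}$ and $a|\Phi'(b)|\lesssim\sigma$. The difference is therefore $O(\min(\sigma,\sigma^{-1}))=O(1)$. This proves the claim.

Finally, for $|\alpha|\le3$,
$$
|\partial^\alpha Rf|_{L^\infty}\lesssim\int\nu\,\|\mathcal F_y\partial^\alpha f(\cdot,\eta)\|_{L^1_x}\,d\eta\lesssim\sqrt\varepsilon\,|f|_{W^{6,1}}.\qquad∎
$$

Define
$$
\ell=\sup_{t\le T/\varepsilon}|r(t)|_{W^{3,\infty}}+\int_{|\xi|<\nu}\langle\eta\rangle^3|\hat U^0|\,d\xi\,d\eta .
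$$
The integral is $O(\varepsilon^{1/4})$ by Cauchy–Schwarz. It is $O(\varepsilon^{1/2})$ if $|U^0|_{W^{6,1}}\le A$. By Lemma 5,

$$
\ell\lesssim\varepsilon^{1/6}\ \text{ in case (a)},\qquad\ell\lesssim\varepsilon^{1/2}\ \text{ in case (b)}.\tag{4.9}
$$

## 5. The nonlinear error

We first bound the interaction of waves with different speeds.

**Lemma 6.** *For $t\le T/\varepsilon$,*
$$\int_0^t|\mathcal N_1(U_{\rm KP})|_2\,dt'\lesssim\sqrt t+t(\ell+\varepsilon).$$

*Proof.* Put $K_3=v^0$. Each term of $\mathcal N_1(U_{\rm KP})$ is a multiple of $K_i\partial_xK_j$ with $i\ne j$. Split $K_\pm=K_\pm^{\rm lo}+K_\pm^{\rm hi}$ according to $|\xi|<\nu$ or $|\xi|\ge\nu$, and put $K_3^{\rm hi}=K_3$.

By (1.4), $k_\pm^2$ is bounded in $W^{n,1}$. Duhamel's formula for (1.3) then gives
$$|\hat k_\pm(\tau)|\le|\hat k_\pm(0)|+C|\xi|\langle\xi,\eta\rangle^{-n}.$$
Hence $|K^{\rm lo}_\pm|_{W^{3,\infty}}\lesssim\ell+\varepsilon$. Products containing a low-frequency factor therefore contribute $O(t(\ell+\varepsilon))$.

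For the remaining products we use the standard transversality argument. Let $\phi_\pm=\pm\Omega_0$, restricted to $|\xi|\ge\nu$, and let $\phi_3=0$. Their $\xi$-derivatives lie in $[\frac12,1]$, $[-1,-\frac12]$ and $\{0\}$ respectively.

Fix $\eta_1,\eta_2$ and $i\ne j$. The map
$$
(\xi_1,\xi_2)\mapsto\big(\xi_1+\xi_2,\ \phi_i(\xi_1,\eta_1)+\phi_j(\xi_2,\eta_2)\big)
$$
has Jacobian at least $\frac12$ in absolute value. It is injective on each of the at most four convex components of its domain. Apply Plancherel in $(t,x)$, then Minkowski's and Young's inequalities in $\eta$. For $f,g$ with the corresponding Fourier supports, this gives
$$
\|(e^{-it\phi_i}f)(e^{-it\phi_j}g)\|_{L^2(\mathbb R\times\mathbb R^d)}\lesssim\|\hat f\|_{L^1_\eta L^2_\xi}\,|g|_0\lesssim|f|_1|g|_0 .
$$

By (4.2) and (1.4),
$$K_i^{\rm hi}(t)=e^{-it\phi_i}\Big(f_i+\int_0^tg_i\,dt'\Big),\qquad |f_i|_4+\int_0^{T/\varepsilon}|g_i|_4\,dt'\lesssim1.$$
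Minkowski's inequality gives $\|K_i^{\rm hi}\partial_xK_j^{\rm hi}\|_{L^2(0,T/\varepsilon;H^2)}\lesssim1$. By Cauchy–Schwarz in time, these products contribute $O(\sqrt t)$. ∎

**Proposition 7.** *On $[0,t_*]$,*
$$
|U-U_{\rm KP}-r|_2\lesssim\varepsilon\sqrt{1+t}+\varepsilon t\,\ell .
$$

*Proof.* Replace $P$ by the exact linear group in (4.2), and set
$$
W^a(t)=e^{-tL}U^0-\varepsilon\int_0^te^{-(t-t')L}\mathcal N_0(U_{\rm KP}(t'))\,dt' .
$$
This function is bounded in $H^{n-3}$. Subtracting (4.2) and using (4.7) and (1.4) gives

$$
W^a=U_{\rm KP}+r+O_5(\varepsilon^{3/2}t).\tag{5.1}
$$

We have $|\partial_x^3r|_2\lesssim\sqrt\varepsilon$ by (4.7). In quadratic terms we place $r$ in $W^{3,\infty}$ and the other factor in $H^3$. Hence
$$|\mathcal N(W^a)-\mathcal N(U_{\rm KP})|_2\lesssim\sqrt\varepsilon+\ell,$$
and so
$$
\partial_tW^a+LW^a+\varepsilon\mathcal N(W^a)=\varepsilon\mathcal N_1(U_{\rm KP})+O_2(\varepsilon^{3/2}+\varepsilon\ell).
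$$

Subtract this equation from (3.3). The linear terms are skew-adjoint. The quadratic term in component $j$ has the form $b_j(W)\partial_xW_j$, with $b_j$ linear. The $H^2$ estimate for $D=W-W^a$ therefore loses no derivative:
$$
\frac d{dt}|D|_2\lesssim\varepsilon|D|_2+\varepsilon|\mathcal N_1(U_{\rm KP})|_2+\varepsilon^{3/2}+\varepsilon\ell,\qquad|D(0)|_2\lesssim\varepsilon .
$$
For $t\le T/\varepsilon$ we have $\varepsilon^{3/2}t\lesssim\varepsilon\sqrt t$. Gronwall's lemma and Lemma 6 give $|D|_2\lesssim\varepsilon\sqrt{1+t}+\varepsilon t\ell$. The result follows from (5.1) and $W=U+O_2(\varepsilon)$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

### Existence up to $T/\varepsilon$, and parts (a) and (b)

Let $K_*>A$ be a constant to be chosen. Suppose that the solution exists with $M_4\le K_*$ on $[0,t_*]\subset[0,T/\varepsilon]$. We take $\varepsilon$ small depending on $K_*$. The constants $C_1,\dots,C_4$ below do not depend on $K_*$.

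Since $\kappa\mu\le\varepsilon$, Proposition 4 gives $M_n\le C(K_*)$. By Proposition 7 and (4.9), $U-U_{\rm KP}-r$ is bounded by $C(K_*)\varepsilon^{1/6}$ in $H^2$. It is also bounded by $C(K_*)$ in $H^n$. By interpolation, its $H^6$ norm is at most $1$ for small $\varepsilon$.

Next, $\|V-\bar V\|_n\le C(K_*)\sqrt\varepsilon\le1$. The $H^n$ bounds on $U_{\rm KP}$ and $r$ do not involve $K_*$. Together with (2.4), this gives
$$
|\zeta|_6+\|V\|_6+\|w\|_5+\|\varpi\|_4\le C_1 .
$$
This controls every term of $M_4$ except $\delta^{-1}\|\partial_sV\|_4$.

To control that term, note that the first equation of (2.11) is linear in $\theta$. Its coefficients are now bounded in $H^4$ independently of $K_*$. Its source is $O(\varepsilon)$, because $\delta\kappa=\rho\varepsilon$. Hence
$$
\frac d{dt}\|\theta\|_4^2\le C_2\,\varepsilon\,(1+\|\theta\|_4^2),
$$
and $\|\theta\|_4\le C_3$ on $[0,t_*]$. Since $\delta^{-1}\partial_sV=h(\theta+\delta\nabla^\varphi w)$, we conclude that $M_4\le C_4$.

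Choose $K_*=C_4+A+1$, and then choose $\varepsilon_0$. By continuity of $M_4$, Proposition 4 and (L), the solution exists on $[0,T/\varepsilon]$ with $M_n\le C$. So Proposition 7 holds on the whole interval. The quantitative estimates in (a) and (b) follow from it, together with (4.6), (4.8) and (4.9).

If $U^0$ converges in $L^2$, then $\sup_t|r|_0\to0$ by (4.5), the bound $|R|\le2$ and dominated convergence. Hence $\sup_t|U-U_{\rm KP}|_0\to0$. Interpolation with the $H^n$ bound completes (a).

### Part (c)

By (b), $U-U_{\rm KP}=r+O_2(\sqrt\varepsilon)$. Moreover $\hat U^0\to\hat U^*$ uniformly, and $|\hat U^0|\lesssim\langle\xi,\eta\rangle^{-6}$.

*The $L^2$ limit.* The remainder in (4.4) contributes $O(\varepsilon^{1/4})$ to $|r|_0$. The main term has squared norm
$$
(2\pi)^{-d}\int2(1-\cos t\Xi)\,\big(|\hat\zeta^0|^2+|\hat u^0|^2\big)\,d\xi\,d\eta .
$$
Take $t=\tau/\varepsilon$ and substitute $\xi=\varepsilon^{1/3}\sigma$. Then $t\Xi\to\tau\lambda^4/(8\sigma^3)$. The integrand is dominated by $C\langle\eta\rangle^{-4}\min(1,\sigma^{-6})$. For $a\ge0$,
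$$
\int_{\mathbb R}2\big(1-\cos(a\sigma^{-3})\big)\,d\sigma=4a^{1/3}\int_0^\infty z^{-1/3}\sin z\,dz=\frac{4\pi a^{1/3}}{\Gamma(1/3)} .
$$
Therefore
$$
\varepsilon^{-1/3}|r(\tau/\varepsilon)|_0^2\longrightarrow\frac{\tau^{1/3}}{\Gamma(1/3)}\,(2\pi)^{1-d}\int\lambda^{4/3}\,|(\hat\zeta^*,\hat u^*)(0,\eta)|^2\,d\eta=\frac{\tau^{1/3}\mathcal M^2}{\Gamma(1/3)} .
$$

*The $L^\infty$ lower bound.* Take $t=\varepsilon^{-1/2}$. By (b), $\zeta-K_+-K_-$ differs from the first component $r_1$ of $r$ by $O(\varepsilon^{3/4})$ in $L^\infty$.

At this time the symbol $R_*(\sigma,\eta)=R(t,\sqrt\varepsilon\sigma,\eta)$ does not depend on $\varepsilon$. Let $g(\sigma,\eta)$ be the first component of $R_*(\sigma,\eta)\hat U^*(0,\eta)$. It is continuous for $\sigma\neq0$.

Since $\mathcal M\ne0$, there is an $\eta$ with $\lambda\ne0$ and $(\hat U^*_+,\hat U^*_-)(0,\eta)\ne0$. For this $\eta$, the contribution of $e^{-tL}$ to $g$ has a limit as $\sigma\to0$. The contribution of $P$ is
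$$
-\sum_\pm e^{\mp i(\sigma+\lambda^2/(2\sigma))}\,\hat U^*_\pm(0,\eta),
$$
which has no limit. So $g$ is not identically zero.

Choose a Schwartz function $\psi$ with $\int g\,\overline{\hat\psi}\ne0$. By Plancherel and dominated convergence,
$$
\int r_1(t,x,y)\,\overline{\psi(\sqrt\varepsilon x,y)}\,dx\,dy\longrightarrow(2\pi)^{-d}\int g\,\overline{\hat\psi}\ne0 .
$$
The test function has $L^1$ norm $\varepsilon^{-1/2}|\psi|_{L^1}$. Hence $|r_1(t)|_{L^\infty}\ge c\sqrt\varepsilon$ for small $\varepsilon$. This completes the proof of Theorem 2. ∎

### Proof of Corollary 3

Theorem 1 gives $M_5\le CA$ for $\varepsilon t\le T_0=c/(A+1)$. Take the curl of the second equation of (3.1) and subtract the first. The terms $\nabla\cdot\bar V$ cancel, leaving
$$
\partial_\tau q^\varepsilon+\nabla\cdot(q^\varepsilon\bar V)=O_3(\delta).
$$
We conclude by the usual compactness argument. The function $q^\varepsilon$ is bounded in $H^5$, and $\partial_\tau q^\varepsilon$ is bounded in $H^3$. Along a subsequence, $q^\varepsilon\to q$ in $C([0,T_0];H^3_{\rm loc})$, and $(\zeta,\bar V)\rightharpoonup(\psi,V_\infty)$ weak-$*$ in $L^\infty_\tau H^5$.

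Since $\partial_t=\varepsilon\partial_\tau$ and $\bar p=\zeta+O_5(\delta)$, the second equation of (3.1) gives $V_\infty^\perp+\nabla\psi=0$. Thus $V_\infty=\nabla^\perp\psi$ and $q=\Delta\psi-\psi$.

The product $q^\varepsilon\bar V$ converges to $qV_\infty$ in distributions, so $q$ solves the stated equation. Solutions in $L^\infty_\tau H^5$ are unique, by an $L^2$ estimate on differences. Hence the whole family converges. ∎
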